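\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\HH}{\mathfrak H}
\newcommand{\tf}{\tilde f}
\newcommand{\hf}{\hat f}

\begin{document}

\title{Sections and stretch factors for arbitrary free-by-cyclic groups}
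\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=F_N\rtimes_\varphi\Z$, where $\varphi\in\Out(F_N)$ is arbitrary. We construct a semiflow on a $K(G,1)$ $2$--complex whose cone of sections is the entire component of the Bieri--Neumann--Strebel invariant determined by $\varphi$, and whose first return maps have entropy equal to the logarithm of the corresponding stretch factor. These entropies extend to a convex function on the component, which is a maximum of finitely many real-analytic ones. This removes the irreducibility hypothesis from theorems of Dowdall, Kapovich and Leininger. We then ask whether the sections can be made $\pi_1$--injective over a whole component of the cone of classes with finitely generated kernel, as they can for fibered $3$--manifolds. We prove that this is always possible in a $3$--complex, but not always in a $2$--complex. For folded mapping tori it can fail even when $\varphi$ is hyperbolic and fully irreducible.
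\end{abstract}

\maketitle

\section{Introduction}

Let $F=F_N$ be a free group of rank $N\ge2$, and let $\Phi$ be an automorphism in the class $\varphi\in\Out(F)$. The \emph{mapping torus group}
\[ G=G_\varphi=\langle F,t\mid t^{-1}wt=\Phi(w)\text{ for } w\in F\rangle \]
comes with a homomorphism $u_0\colon G\to\Z$ that has kernel $F$ and sends $t$ to $1$. Any other epimorphism $u\colon G\to\Z$, that is, any \emph{primitive integral} class in $H^1(G;\R)$, splits $G$ in another way. These splittings are governed by the open cone $\Sigma\subset H^1(G;\R)$ of Bieri, Neumann and Strebel \cite{BNS}. In particular, $\ker(u)$ is finitely generated exactly when $u\in\Sigma\cap-\Sigma$. We write $\cS$ for the component of $\Sigma$ containing $u_0$, and $\cC\subset\cS$ for the component of $\Sigma\cap-\Sigma$ containing $u_0$.

For a fibered hyperbolic $3$--manifold, Thurston \cite{Th} and Fried \cite{Fr1,Fr2} showed that a single flow accounts for a whole cone of fibrations. Every fiber in the cone is a section of the flow, and the entropies of the first return maps are the values of a convex function.

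Dowdall, Kapovich and Leininger \cite[Theorem A]{DKL1} proved an analogue for $G$. They build a $2$--complex with a semiflow, the \emph{folded mapping torus}, and an open cone $\cA$ with $u_0\in\cA\subset\cC$. Each primitive integral $u\in\cA$ is dual to a section which is a graph with fundamental group $\ker(u)$. If $\varphi$ has an expanding irreducible train track representative, they also show that the logarithms of the stretch factors of the monodromies are the entropies of the first return maps, and that these extend to a convex function on $\cA$. This theorem leaves two things open. Its dynamical part needs a hypothesis on $\varphi$, and the cone $\cA$ depends on choices and is not known to be all of $\cC$. We address both.

\subsection{Entropy and stretch factors}

Our first theorem has no hypothesis on $\varphi$ and holds on all of $\cS$. Here $h$ denotes topological entropy and $\lambda$ the stretch factor; see \S\ref{S:background} for definitions.

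\begin{theor}\label{T:A}
Every $\varphi\in\Out(F_N)$ is represented by a graph map whose mapping torus $X$ and suspension semiflow $\psi$ have the following properties.
\begin{enumerate}
\item $\cS$ is the set of classes that are positive on all closed orbits of $\psi$. A primitive integral class is dual to a section if and only if it lies in $\cS$.
\item For primitive integral $u\in\cS$ the section can be chosen to be a finite connected graph $\Theta_u$ whose first return map $f_u$ is a graph map. The image $B_u\le G$ of $\pi_1(\Theta_u)$ is free, and $G$ is the ascending HNN-extension of the injective endomorphism $\varphi_u$ of $B_u$ induced by $f_u$. If $\ker(u)$ is finitely generated, then $B_u=\ker(u)$ and $\varphi_u$ is the monodromy of $u$.
\item There are $k\ge0$ positive real-analytic functions $\HH_1,\dots,\HH_k$ on $\cS$, homogeneous of degree $-1$ and with concave reciprocals, such that $\HH=\max\{0,\HH_1,\dots,\HH_k\}$ satisfies
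\[ h(f_u)=\log\lambda(\varphi_u)=\HH(u) \]
for all primitive integral $u\in\cS$. In particular $\HH$ is continuous, convex and homogeneous of degree $-1$.
\end{enumerate}
\end{theor}

Unlike in the irreducible case, $\HH$ can have corners and can stay bounded near points of $\partial\cS$. Proposition~\ref{P:H} determines exactly where it blows up.

\subsection{Injective sections}

The graphs $\Theta_u$ need not be $\pi_1$--injective. The exact analogue of the Thurston--Fried theorem would have $\pi_1$--injective sections for all primitive integral classes in $\cC$ at once. One extra dimension is enough for this.

\begin{theor}\label{T:B}
For every $\varphi\in\Out(F_N)$, the complex $X$ embeds in a compact $3$--dimensional $K(G,1)$ complex $Y$, and $\psi$ extends to a semiflow on $Y$, so that every primitive integral $u\in\cC$ is dual to a section $\Theta'_u\subset Y$ with these properties.
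\begin{enumerate}
\item $\Theta'_u$ is homotopy equivalent to a finite graph, and its inclusion induces an isomorphism $\pi_1(\Theta_u')\to\ker(u)$.
\item The first return map is a homotopy equivalence representing $\varphi_u$, and its entropy is $\log\lambda(\varphi_u)=\HH(u)$.
\end{enumerate}
\end{theor}

The extra dimension is also necessary. Say that a primitive integral class $u$ is \emph{realized} in a $2$--complex if it is dual to a connected track (a cooriented graph in general position; see \S\ref{S:obstruction}) whose fundamental group maps isomorphically onto $\ker(u)$. By \cite[Theorem B]{DKL1}, every primitive integral class in the cone $\cA=\cA_X$ of a folded mapping torus $X$ is realized in $X$.

\begin{theor}\label{T:C}
\begin{enumerate}
\item Let $\varphi\in\Out(F(a,b,c))$ fix $a$ and $b$ and send $c$ to $c[a,b]$. Then no finite $2$--complex with fundamental group $G_\varphi$ realizes all the primitive integral classes in $\cC$.
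\item For each $N\ge3$ there are infinitely many conjugacy classes of hyperbolic fully irreducible $\varphi\in\Out(F_N)$ with the following property. If $X$ is a folded mapping torus for any splitting of $G_\varphi$ and $u_0\in\cA_X$, then some primitive integral class in $\cC$ is not realized in $X$. In particular $\cA_X\neq\cC$ for every folded mapping torus $X$.
\end{enumerate}
\end{theor}

We do not know whether the examples in (2) also exclude all $2$--complexes, as the one in (1) does.

\subsection{Related results and constructions}

The closest earlier work is \cite{DKL2}, which proves Theorem~\ref{T:A}, with $k=1$, when $\varphi$ has an expanding irreducible train track representative. Algom-Kfir, Hironaka and Rafi \cite{AHR} independently proved real-analyticity under the same hypothesis. Our weighted transition matrices come from these papers and from McMullen \cite{Mc}. Entropy functions that are maxima over the components of a digraph occur for $3$--manifolds in work of Landry, Minsky and Taylor \cite{LMT}. The relation between sections and closed orbits is due to Fried \cite{Fr1}, and to Wang \cite{Wa} for graph maps.

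For general $\varphi$, Kielak \cite{Ki} showed that $\Sigma$ is determined by a polytope, and Cashen and Levitt \cite{CL} computed $\Sigma$ in the polynomially growing case. Dowdall, Guerch, Gupta, Mutanguha and Uyanik \cite{DGGMU} showed that the poset of attracting lamination orbits is an invariant of $G$. These results do not describe how stretch factors vary.

Two difficulties arise in the reducible case. First, the cone of sections of a relative train track map can be smaller than $\cS$, so the representative must be chosen with care (\S\ref{S:efficient}). Second, the first return maps are neither train track maps nor homotopy equivalences, so their entropy has no evident reason to be minimal. We prove that it is by a computation in a Novikov completion (\S\ref{S:entropy}), in the spirit of Sikorav \cite{Si}.

The remaining conclusions of \cite[Theorem A]{DKL1} are already known on all of $\cC$. See \cite[\S1.6]{DKL1} for linearity of the Euler characteristic, and \cite{DKL3,Mu} for full irreducibility. Plummer \cite{Pl} raised the possibility of a canonical folding sequence attached to $\cC$, analogous to a veering triangulation. By Theorem~\ref{T:C}(2), in general no folding sequence has all of $\cC$ as its cone.

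\section{Background}\label{S:background}

\subsection{Heights, sections and stretch factors}

Let $Y$ be a compact complex with $\pi_1(Y)=G$, and let $u\in H^1(G;\R)$. A \emph{height function} for $u$ is a continuous $\eta\colon\tilde Y\to\R$ on the universal cover with $\eta(gy)=\eta(y)+u(g)$. Any two differ by a bounded amount. A nonzero class $u$ lies in $\Sigma$ if and only if there is $K$ such that, for all $r$, any two points of $\{\eta\ge r\}$ are joined by a path in $\{\eta\ge r-K\}$. This is the sign convention of \cite{DKL2}.

If $u$ is primitive integral, height functions descend to the infinite cyclic cover $Y_u$. Given a semiflow on $Y$, a \emph{section dual to $u$} is a level set in $Y_u$ of a height function $\theta$ that is strictly increasing along flow lines. It embeds in $Y$ and has a continuous first return map. Flowing forward gives deformation retractions of $\{\theta\le r\}$ onto $\{\theta=r\}$, and of $Y_u$ onto $\{\theta\ge r\}$.

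The \emph{stretch factor} of an injective endomorphism $\Phi$ of a free group with finite basis $\{b_i\}$ is $\lambda(\Phi)=\lim_n\max_i|\Phi^n(b_i)|^{1/n}$. It is independent of the basis and unchanged by inner automorphisms. For automorphisms it agrees with the stretch factor of \cite{DKL1}, both being the largest Perron--Frobenius eigenvalue of a relative train track representative.

\subsection{Graph maps and the transition digraph}

A \emph{graph map} $f\colon\Gamma\to\Gamma$ of a finite connected graph sends vertices to vertices and edges to edge paths, not necessarily reduced. An edge is \emph{collapsed} if its image is a trivial path. We give edges length one and parametrize representatives of $\varphi$ with constant speed on each edge.

Suppose that $f$ represents $\varphi$. Its mapping torus $X=\Gamma\times[0,1]/(x,1)\sim(f(x),0)$ is a $K(G,1)$ with a suspension semiflow $\psi$. The preimage of $\Gamma$ in $\tilde X$ is a disjoint union of trees $T_k$, $k\in\Z$, on each of which $F$ acts freely. The time-one map $\tf\colon T_k\to T_{k+1}$ commutes with $G$.

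Fix a lift $\tilde e\subset T_0$ of each edge $e$. The \emph{transition digraph} $\cD$ has the edges of $\Gamma$ as its vertices. It has one arc from $e$ to $e'$, labelled $g$, for each crossing of a lift $g\tilde e'$ by the path $\tf(\tilde e)$. A directed path $\pi$ of length $k$ starting at $e$ corresponds to a crossing of an edge $g_\pi\tilde e'$ by $\tf^k(\tilde e)$, where $g_\pi$ is the product of the labels. We put $u(\pi)=u(g_\pi)$. A \emph{cycle} is a closed directed path.

A \emph{stratum} is a strongly connected component of $\cD$ that contains a cycle. It is \emph{NEG} if it is a single simple cycle, and \emph{EG} otherwise. An edge $E$ is \emph{periodic} if $f^k(E)=E$ for some $k\ge1$. A \emph{direction} is an oriented edge, regarded as based at its origin. If no edge is collapsed, $f$ acts on directions by taking first edges, and so every periodic vertex has a periodic direction.

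\begin{conv}
Except during the proof of Proposition~\ref{P:efficient}, graph maps collapse no edges. The letter $K$ denotes constants that may change from line to line.
\end{conv}

Every cycle is the itinerary of a closed orbit. Conversely, a multiple of each closed orbit is homologous to a cycle; for the orbit of a vertex, use a periodic direction. So the classes positive on all closed orbits form the open rational polyhedral cone
\[ \cF=\cF_f=\{u\mid u(c)>0\text{ for every cycle }c\}, \]
which contains $u_0$.

\begin{lemma}\label{L:mono}
Suppose $u\ge0$ on all cycles, and let $\eta$ be a height function. There are $K$ and $\kappa\ge0$ such that
\[ u(\pi)\ge\kappa|\pi|-K\quad\text{and}\quad \eta(\psi_s(x))\ge\eta(x)+\kappa s-K \]
for all directed paths $\pi$, all $x\in\tilde X$ and all $s\ge0$. If $u\in\cF$, we may take $\kappa>0$.
\end{lemma}

\begin{proof}
A directed path decomposes into simple cycles and a path of bounded length. This gives the first inequality. The second follows because the $\tf$--orbit of any point follows a directed path, and $\eta$ is within a bounded distance of $u(g)$ on $g\tilde e$.
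\end{proof}

The same argument applies to the directed paths in a single stratum.

\section{Efficient representatives}\label{S:efficient}

\begin{example}
Let $\Gamma$ consist of a loop $a$ and two edges $E_1,E_2$ ending on it, with a further loop at the origin of each $E_i$. Let $f$ fix the three loops and send $E_i$ to $E_ia^i$. This is a relative train track map. The orbit of a point of $a$ is not in the cone spanned by the other closed orbits. Composing $f$ with a full rotation of $a$ in the appropriate direction changes the class of that orbit and enlarges $\cF$.
\end{example}

We now remove all such defects. The normalizations are similar to those of Feighn and Handel \cite{FH}, but we cannot pass to a power of $\varphi$. Let $P\subset\Gamma$ be the union of the periodic edges, and let $P_\circ$ be the union of those components of $P$ that are circles. The map $f$ restricts to an automorphism of $P$.

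\begin{defn}
The map $f$ is \emph{efficient} if it is onto, collapses no edge, and satisfies the following.
\begin{enumerate}
\item[(E1)] If $e$ lies in a stratum $H$, then each path $\tf^k(\tilde e)$ crosses each lift of an edge of $H$ at most once.
\item[(E2)] $P$ has no separating edges, and every $f$--invariant forest that contains an edge meets $P_\circ$.
\item[(E3)] If a nonperiodic NEG edge defines a periodic direction at a vertex $v$, then there is a second periodic direction at $v$.
\item[(E4)] The real homology class of each cycle in $P_\circ$ is a positive multiple of that of a cycle outside $P_\circ$.
\end{enumerate}
\end{defn}

\begin{proposition}\label{P:efficient}
Every $\varphi\in\Out(F_N)$ has an efficient representative.
\end{proposition}

\begin{proof}
By \cite[Theorem 5.12 and Lemma 5.8]{BH}, $\varphi$ has a relative train track representative, and for an edge $e$ of an EG stratum $H$ no edge of $H$ cancels when $f^k(e)$ is tightened. This gives (E1) for EG strata, and (E1) is automatic for NEG strata. Among all representatives satisfying (E1), with collapsed edges allowed, choose $f$ with the fewest NEG edges and, subject to this, the fewest edges.

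\emph{Forests.} Collapsing an invariant forest leaves the strata outside it unchanged and preserves (E1). So does restricting $f$ to $f(\Gamma)$. Hence $f$ is onto and no invariant forest contains an edge. The collapsed edges, together with all vertices, form an invariant forest. So do the separating edges of $P$. Thus no edge is collapsed and (E2) holds.

\emph{Property (E3).} Suppose a nonperiodic NEG edge $E_0$ is the only periodic direction at its origin $v_0$. Let $E_i$ be its orbit of directions and $v_i$ their origins, with indices modulo the period. Then $E_i$ is the only periodic direction at $v_i$, and the $E_i$ make up a stratum $H$. We have $f(E_i)=E_{i+1}\beta_i$, where $\beta_i$ lies in the invariant subgraph $\Gamma^-$ of edges outside $H$ that are reachable from $H$ in $\cD$. Some $\beta_i$ is nontrivial, and we reindex so that $\beta_0$ is.

Every direction at $v_0$ is eventually mapped to some $E_i$. So no $v_i$ lies on an edge of $\Gamma^-$. For large $k$ the path $f^k(E_i)$ ends with an edge of $\Gamma^-$, so no $E_i$ terminates at $v_0$. Therefore every edge at $v_0$ other than $E_0$ lies outside $H\cup\Gamma^-$.

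Homotope $f$ by dragging the image of $v_0$ across $E_1$. The image of $E_0$ becomes $\beta_0$, and the image of each other direction at $v_0$ acquires the prefix $E_1^{-1}$. The new map agrees with $f$ on $\Gamma^-$. It also agrees with $f$ after the edges of the invariant subgraph $H\cup\Gamma^-$ are deleted from all paths. So $H$ is no longer a stratum, the other strata are unchanged, and (E1) still holds. This contradicts minimality.

\emph{Property (E4).} Let $C$ be a component of $P_\circ$, let $\ell\subset T_0$ be a lift of $C$, and let $a\in F$ generate its stabilizer. Choose $n\ge1$ with $f^n|_P=\mathrm{id}$, and $g\in G$ such that $\hf=g^{-1}\tf^n$ fixes $\ell$ pointwise. Then $g$ represents a closed orbit through $C$, and both $g$ and $\hf$ commute with $a$.

Consider the union of the edges of $T_0$ that some power of $\hf$ maps into $\ell$, and let $U$ be its component containing $\ell$. Suppose that $y$ and $\gamma y$ are vertices of $U$, with $\gamma\in F$. Applying $\hf^k$ for large $k$ shows that $g^{-k}\gamma g^k\in\langle a\rangle$, so $\gamma\in\langle a\rangle$. Hence $U/\langle a\rangle$ embeds in $\Gamma$. Since $N\ge2$, the set of oriented edges that start in $U$ but do not lie in $U$ is nonempty, and it is finite modulo $a$. The $\hf$--image of such an edge starts in $U$ and must leave $U$. The first edge by which it leaves belongs to the same set. So for some such edge $\tilde E$, some $k\ge1$ and some $j\in\Z$, the path $\hf^k(\tilde E)$ crosses $a^j\tilde E$. This gives a cycle through $E$ in the class $k[g]+j[a]$.

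The edge $E$ is not in $P_\circ$. Otherwise it would lie in $C$, because $f^n$ fixes $P$; then $\tilde E$ would start on $\ell$ and lie in $\ell$.

If the first return of $f$ to $C$ reverses orientation, then $[a]=0$ and (E4) already holds for the orbit of $C$. Otherwise we replace $f$ by $R\circ f$, where $R$ is homotopic to the identity and rotates $C$ through a rational number of turns. On an edge $E$ not in $C$, the path $R(E)$ is $E$ with the tracks of its endpoints attached, and we do not tighten. We subdivide the circles in the orbit of $C$ evenly so that $R\circ f$ is a graph map. Varying the rotation adds arbitrary rational multiples of $[a]$ to the class of a closed orbit through $C$. So we can make that class a positive multiple of $k[g]+j[a]$.

Do this once for each orbit of circles. The modification only inserts edges of $P_\circ$ into paths. It changes neither $P$ nor the labelled digraph outside $P_\circ$, so (E1) persists and (E4) now holds. An invariant forest disjoint from $P_\circ$ was invariant before, so (E2) persists. Periodic directions at vertices off $P_\circ$ are unchanged, and each vertex on $P_\circ$ has two periodic directions. So (E3) persists.
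\end{proof}

\section{The cone of sections}\label{S:sections}

\subsection{Constructing sections}

\begin{proposition}\label{P:sections}
Let $f$ be any graph map representing $\varphi$. Each $u\in\cF$ has a height function that is strictly increasing along flow lines, and $\cF\subset\Sigma$. If $f$ is onto, then each primitive integral $u\in\cF$ is dual to a section with the properties in Theorem~\ref{T:A}(2).
\end{proposition}

\begin{proof}
We average along the flow. Let $\beta_0$ be a height function on $\bigsqcup T_k$ that is affine on edges, and integral on vertices if $u$ is integral. Put $\beta=\frac1m\sum_{j<m}\beta_0\circ\tf^j$. By Lemma~\ref{L:mono}, $\beta\circ\tf>\beta$ when $m$ is large. Then
\[ \theta(x,s)=(1-s)\beta(x)+s\beta(\tf(x)) \]
is a height function on $\tilde X$ that increases along the flow. Its superlevel sets are retracts of $\tilde X$, hence connected. So $u\in\Sigma$.

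Now let $u$ be primitive integral and $f$ onto. The functions $\beta$ and $\beta\circ\tf$ are piecewise linear with rational data. Choose $c\in\Q$ so that $c+\Z$ avoids their values at all vertices and break points, and let $\Theta_u=\{\theta=c\}\subset X_u$. The points where $\beta$ or $\beta\circ\tf$ lies in $c+\Z$ project to finitely many rational points of $\Gamma$. Let $q$ be a common denominator, and let $V\subset\Gamma$ be the set of points with coordinate in $\frac1q\Z$. Since $f$ has integer speed on edges, $f(V)\subset V$.

Over each component $J$ of $\Gamma\setminus V$, the section consists of the graphs of finitely many continuous functions $J\to(0,1)$. So $\Theta_u$ is a finite graph whose vertices are its points on $V\times[0,1]$. The first return map $f_u$ is finite-to-one and sends vertices to vertices. It is a local homeomorphism off the preimage of the vertices. Hence it is a graph map.

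Since $X_u$ is connected, some iterate of $f_u$ has image in one component of $\Theta_u$. Since $f$ is onto, so is $f_u$, and therefore $\Theta_u$ is connected. Exhausting $X_u$ by sublevel sets shows that $\ker(u)$ is the direct limit of $\pi_1(\Theta_u)$ under $(f_u)_*$. The images of the powers of $(f_u)_*$ are free groups of nonincreasing rank. By the Hopf property, $(f_u)_*$ is eventually injective on them, and $B_u$ is isomorphic to such an image. There is $t_u\in G$ with $u(t_u)=1$ such that $\varphi_u(b)=t_u^{-1}bt_u$ on $B_u$ and $\ker(u)=\bigcup_n t_u^nB_ut_u^{-n}$. If $\ker(u)$ is finitely generated, this union stabilizes and equals $B_u$.
\end{proof}

\subsection{The cone is a component of $\Sigma$}

\begin{proposition}\label{P:cone}
If $f$ is efficient, then $\cF=\cS$.
\end{proposition}

\begin{proof}
The cone $\cF$ is open and convex, and $u_0\in\cF\subset\Sigma$. So it suffices to show that $\Sigma$ misses $\partial\cF$. As $\Sigma$ is open and $\cF$ is rational, we may fix an integral $u\in\Sigma$ that is nonnegative on all cycles, and prove that it is positive on them. Fix a height function $\eta$. We use two facts.
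\begin{enumerate}
\item[(a)] There is $K$ such that for $y,y'\in T_j$ and all large $k$, the geodesic $[\tf^ky,\tf^ky']$ has height at least $\min\{\eta(y),\eta(y')\}-K$.
\item[(b)] If $1\ne\gamma\in F\cap\ker(u)$, then the minimal height of the axis of $\gamma$ in $T_k$ tends to infinity with $k$.
\end{enumerate}
For (a), use $u\in\Sigma$ to join $y$ to $y'$ by a high path in $\tilde X$, and flow this path into $T_{j+k}$. By Lemma~\ref{L:mono} it stays high, and the resulting path contains the geodesic. For (b), apply (a) to $y$ and $\gamma y$ with $y$ arbitrarily high. The geodesic contains a fundamental domain of the axis, and $\eta$ is $\gamma$--invariant.

\emph{Step 1: EG strata.} Suppose $u(c)=0$ for a cycle $c$ in an EG stratum $H$, and let $e\in H$. The number of lifts of edges of $H$ crossed by $\tf^j(\tilde e)$ tends to infinity with $j$.

Assume first that $H$ also contains a cycle $c^+$ with $u(c^+)>0$. Choose $j$ so that $\tf^j(\tilde e)$ crosses three such lifts $\epsilon_1,\epsilon_2,\epsilon_3$, in this order. There are points $y_1\in\epsilon_1$ and $y_3\in\epsilon_3$ whose itineraries eventually repeat $c^+$. The heights of their orbits tend to infinity. Following instead a directed path from $\epsilon_2$ that eventually repeats $c$, we find in each $\tf^k(\epsilon_2)$ a lift of an edge of $H$ whose height is bounded independently of $k$. By (E1) the path $\tf^{j+k}(\tilde e)$ crosses this edge only once, so the edge separates $\tf^ky_1$ from $\tf^ky_3$. This contradicts (a), applied to high iterates of $y_1$ and $y_3$.

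Assume next that $u$ vanishes on all cycles in $H$. Then the lifts of edges of $H$ crossed by the paths $\tf^j(\tilde e)$ have uniformly bounded height. Since $u$ is integral, some $\tf^j(\tilde e)$ crosses two such oriented edges $\epsilon$ and $\gamma\epsilon$, with $1\neq\gamma\in F\cap\ker(u)$. Let $\epsilon_k$ be a lift of an edge of $H$ crossed by $\tf^k(\epsilon)$. By (E1), the geodesic obtained by tightening $\tf^{j+k}(\tilde e)$ crosses $\epsilon_k$ and $\gamma\epsilon_k$, with coherent orientations. Hence $\epsilon_k$ lies on the axis of $\gamma$ in $T_{j+k}$. This contradicts (b).

\emph{Step 2: periodic edges.} By (E4), it remains to treat an NEG edge $E$ outside $P_\circ$ whose cycle is killed by $u$. Choose $n$ so that $f^n$ fixes $P$ and all periodic directions, and so that $n$ is an even multiple of the length of every NEG cycle. There is $g\in\ker(u)$ such that $\hf=g^{-1}\tf^n\colon T_0\to T_0$ satisfies
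\[ \hf(\tilde E)=\alpha\tilde E\beta \]
for some paths $\alpha$ and $\beta$. Note that $\tf^{nk}=g^k\hf^k$, and that $g$ preserves heights.

Suppose $E$ is periodic. Then $\hf$ fixes the lift, containing $\tilde E$, of a component of $P$. By (E2) this component has rank at least two, so the stabilizer of the lift contains some $\gamma\ne1$ with $u(\gamma)=0$. The axis of $\gamma$ in $T_{nk}$ is the $g^k$--translate of its axis in $T_0$. This contradicts (b).

\emph{Step 3: nonperiodic NEG edges.} Call a subtree $U\subset T_0$ \emph{large} if $\hf(U)\subset U$ and $U$ is a component of the preimage of a connected noncontractible subgraph of $\Gamma$.

The height is unbounded above on a large subtree $U$. If not, $u$ vanishes on the stabilizer of $U$ in $F$, and $\eta$ is bounded on $U$. The axis in $T_{nk}$ of a nontrivial element of that stabilizer lies in $\tf^{nk}(U)\subset g^kU$, contrary to (b).

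It follows that \emph{no two large subtrees are disjoint}. Otherwise take very high points $y,y'$, one in each. Every geodesic $[\hf^ky,\hf^ky']$ contains the bridge between the two subtrees, contrary to (a).

Next, let $\epsilon\subset T_0$ be a lift of an NEG edge $E'$ with $\hf(\epsilon)=\alpha'\epsilon\beta'$ and $\beta'$ nontrivial. We claim that \emph{some large subtree contains the terminal vertex of $\epsilon$ and does not contain $\epsilon$}. Let $\Gamma'$ be the invariant subgraph consisting of all vertices, $P_\circ$, and the edges reachable from $E'$ outside its stratum. The component $\Delta$ of $\Gamma'$ containing the projection of $\beta'$ satisfies $f^n(\Delta)\subset\Delta$. Suppose $\Delta$ is a tree. Since $f$ is $\pi_1$--injective, the components of $\Gamma'$ containing the sets $f^i(\Delta)$ are then all trees. They form an invariant forest that contains an edge and misses $P_\circ$, contrary to (E2). So the lift of $\Delta$ containing $\beta'$ is large, which proves the claim.

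Now let $E$ be nonperiodic, and orient it so that $\beta$ is nontrivial. The claim gives a large subtree on the terminal side of $\tilde E$. We obtain a contradiction by finding one on the initial side. If $\alpha$ is nontrivial, apply the claim to $\tilde E^{-1}$. Otherwise $\hf$ fixes the origin $v$ of $\tilde E$ and the direction $\tilde E$. By (E3) it fixes a second direction $\epsilon$ at $v$. This direction yields a cycle with label conjugate to $g$, so by Step 1 it projects to an NEG edge. If that edge is nonperiodic, apply the claim to $\epsilon$. If it is periodic, then by (E2) the lift through $v$ of its component of $P$ is large.
\end{proof}

A class dual to a section is positive on closed orbits. So Propositions~\ref{P:efficient}, \ref{P:sections} and~\ref{P:cone} prove parts (1) and (2) of Theorem~\ref{T:A}.

\section{Dynamics and entropy}\label{S:entropy}

\begin{conv}
In this section $f$ is onto and satisfies (E1).
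\end{conv}

\subsection{The function $\HH$}

For a stratum $H$ and $v\in H^1(G;\R)$, let $M_H(v)$ be the irreducible matrix whose $(e,e')$ entry is the sum of $e^{-v(\pi)}$ over the arcs $\pi$ from $e$ to $e'$. Let $p_H(v)$ be the logarithm of its spectral radius. The Perron--Frobenius eigenvalue is simple, so $p_H$ is real-analytic. By H\"older's inequality it is convex. Let $\cF_H\supset\cF$ be the cone of classes positive on the cycles in $H$.

\begin{proposition}\label{P:H}
Let $H$ be an EG stratum. For $u\in\cF_H$ there is a unique $\HH_H(u)>0$ with $p_H(\HH_H(u)\,u)=0$. For $s>0$, we have $p_H(su)<0$ if and only if $s>\HH_H(u)$. The function $\HH_H$ is real-analytic and homogeneous of degree $-1$, has concave reciprocal, and tends to infinity at every point of $\partial\cF_H$.
\end{proposition}

\begin{proof}
We have $p_H(0)>0$, and $p_H(su)\le p_H(0)-\kappa s$ for some $\kappa>0$ by Lemma~\ref{L:mono}. Being convex, $s\mapsto p_H(su)$ therefore has negative derivative everywhere. This gives existence and uniqueness, and the implicit function theorem gives analyticity. Homogeneity is clear.

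Let $s_i=\HH_H(u_i)$ for $i=1,2$. Then $(u_1+u_2)/(s_1^{-1}+s_2^{-1})$ is a convex combination of $s_1u_1$ and $s_2u_2$, so $p_H\le0$ there. Thus $1/\HH_H$ is superadditive, hence concave.

If $v\in\partial\cF_H$, then $v$ kills a simple cycle in $H$. Since $H$ has further arcs, $p_H(sv)>0$ for every $s>0$. By continuity $\HH_H(u)>s$ for $u\in\cF_H$ near $v$.
\end{proof}

Define $\HH$ on $\cF$ as the maximum of $0$ and the functions $\HH_H$. It tends to infinity at a boundary point that kills a cycle in an EG stratum, and it extends continuously to every other boundary point. For an NEG stratum $H$ we have $p_H(su)<0$ for all $s>0$ and $u\in\cF$.

Fix a primitive integral $u\in\cF$, with section $\Theta_u$ as in Proposition~\ref{P:sections}.

\subsection{The upper bound}

\begin{lemma}\label{L:upper}
$\log\lambda(\varphi_u)\le h(f_u)\le\HH(u)$.
\end{lemma}

\begin{proof}
Subdivide $\Theta_u$ at the preimage of its vertices. Then $f_u$ sends edges to nontrivial reduced paths, so by \cite[Proposition A.1]{DKL1} its entropy is the logarithm of the spectral radius of its transition matrix. That is, $h(f_u)$ is the exponential growth rate of $\max_\epsilon|f_u^n(\epsilon)|$, where $\epsilon$ runs over the edges. The first inequality follows.

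Let $s>\HH(u)$. Then $p_H(su)<0$ for every stratum, so the sum of $e^{-su(\pi)}$ over all directed paths in $\cD$ converges. Hence there are $O(e^{sn})$ directed paths with $u(\pi)\le n$.

Lift $\epsilon$ to the rectangle above an edge $\tilde e$, and flow it until $\theta$ has increased by $n$. Each edge of the resulting path is reached along a directed path $\pi$ from $e$ with $u(\pi)\le n+K$. The points of $\tilde e$ with itinerary $\pi$ form an interval that maps homeomorphically onto a single edge, and the rectangle above that edge contains boundedly many edges of a level set. So each $\pi$ accounts for boundedly many edges, and $|f_u^n(\epsilon)|=O(e^{sn})$.
\end{proof}

\subsection{The lower bound}

\begin{lemma}\label{L:lower}
$\HH(u)\le\log\lambda(\varphi_u)$.
\end{lemma}

\begin{proof}
Write $B=B_u$ and $\Psi=\varphi_u$. In this proof $t$ denotes $t_u$, so that $u(t)=1$ and $bt=t\Psi(b)$ for $b\in B$. Fix $s$ with $e^s>\lambda(\Psi)$. We show that $s>\HH_H(u)$ for each EG stratum $H$.

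Let $C$ be the group of finite $1$--chains in $\bigsqcup T_k$, and assign to the edge $g\tilde e$ the level $u(g)$. Let $\Lambda\supset C$ be the group of formal sums of edges with finitely many terms below each level. Put
\[ \Big\|\sum c_\epsilon\,\epsilon\Big\|=\sum|c_\epsilon|\,e^{-s\,\mathrm{level}(\epsilon)},\qquad \Lambda_s=\{c\in\Lambda\mid\|c\|<\infty\}. \]
Then $\|gc\|=e^{-su(g)}\|c\|$. If $u(g)>0$, the series $\sum_{n\ge0}g^n$ inverts $1-g$ on both $\Lambda$ and $\Lambda_s$.

By Lemma~\ref{L:mono}, $W=\sum_{k\ge0}\tf_*^{\,k}$ is a $G$--equivariant homomorphism $C\to\Lambda$. We apply $W$ to edge paths in $\tilde X$ by ignoring their vertical edges. It takes the boundary of the rectangle above $\epsilon$ to $\pm\epsilon$. Since $\tilde X$ is simply connected, $W$ therefore takes every loop into $C$.

Fix a vertex $o\in\tilde X$ and a basis $\{b_i\}$ of $B$. Choose edge paths from $o$ to $to$ and to each $b_io$. Concatenating translates gives a path $p_w$ from $o$ to $wo$ for each word $w$ in these generators of $G$. Define
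\[ R=\sum_{n\ge0}t^nW(p_t),\qquad D(w)=W(p_w)-R+wR. \]
Then $D(ww')=D(w)+wD(w')$ and $D(t)=0$. Since $B$ is free, $D$ is well defined on $B$.

For $b\in B$ put
\[ D'(b)=D(b)-tD(\Psi(b))=W(p_{bt})-W(p_{t\Psi(b)}). \]
This lies in $C$, because the two paths have the same endpoints. It also satisfies $D'(bb')=D'(b)+bD'(b')$. As $B$ preserves the norm, $\|D'(b)\|\le K|b|$. Iterating the definition gives
\[ D(b)=\sum_{j<n}t^jD'(\Psi^j(b))+t^nD(\Psi^n(b)). \]
Each $D(\Psi^n(b))$ is a sum of $B$--translates of the chains $\pm D(b_i)$. So the last term is supported above level $n-K$. Letting $n\to\infty$, we get
\[ \|D(b)\|\le K\sum_{j\ge0}e^{-sj}|\Psi^j(b)|<\infty. \]
Hence $D(w)\in\Lambda_s$ for every word $w$.

Let $y$ be a lift of a periodic vertex, say $\tf^n(y)=gy$. Then $u(g)>0$. Let $p$ be any edge path from $o$ to $y$. Following $p$, then the flow line from $y$ to $gy$, and then $gp$ backwards gives a path from $o$ to $go$. Its image under $W$ is $(1-g)W(p)$. So if the word $w$ represents $g$, then
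\[ (1-g)(W(p)-R)\in D(w)+C\subset\Lambda_s, \]
and therefore $W(p)-R\in\Lambda_s$.

It follows that $W$ takes every edge path between two lifts of periodic vertices into $\Lambda_s$. For large $k$, the path $\tf^k(\tilde e)$ is of this kind. So $W(\tilde e)\in\Lambda_s$ for every edge $e$.

Finally let $e\in H$. By (E1), distinct directed paths $\pi$ in $H$ starting at $e$ contribute distinct edges to $W(\tilde e)$, each with coefficient $\pm1$. So $\sum_\pi e^{-su(\pi)}\le\|W(\tilde e)\|<\infty$. Since $M_H(su)$ is irreducible, this forces $p_H(su)<0$, that is, $s>\HH_H(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
Take $f$ efficient. Parts (1) and (2) were proved in \S\ref{S:sections}. Part (3) follows from Proposition~\ref{P:H} and Lemmas~\ref{L:upper} and~\ref{L:lower}.
\end{proof}

\begin{remark}
The maximum cannot be dispensed with. Take an expanding irreducible train track map with a fixed vertex, whose orbit is $t$, such that its function $\HH_1$ is not constant on the slice $u(t)=1$. Wedge two copies together at that vertex. Classes for the wedge are pairs $(u',u'')$ with $u'(t)=u''(t)$, and $\HH=\max\{\HH_1(u'),\HH_1(u'')\}$. This is not differentiable at a general point of the diagonal.
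\end{remark}

\section{Injective sections in dimension three}

Apply Theorem~\ref{T:A} to the splitting $-u_0$, whose monodromy is $\varphi^{-1}$. This gives a second complex $X^-$ with a semiflow, whose cone of sections contains $-\cC$. For primitive integral $u\in\cC$, the negative of an increasing height function for $-u$ is a height function for $u$. Its \emph{sublevel} sets are deformation retracts of $X^-_u$. We will transport these sublevel sets along a tower of mapping cylinders joining $X^-$ to $X$.

\subsection{Local replacements}

Two compact $2$--dimensional polyhedra differ by a \emph{local replacement} if they have the form $Z=L\cup M$ and $Z'=L\cup M'$, where $L,M,M'$ are subpolyhedra, $M$ and $M'$ are contractible, and $L\cap M=L\cap M'$. There is then a piecewise linear homotopy equivalence $r\colon Z'\to Z$ that is the identity on $L$ and sends $M'$ into $M$.

\begin{lemma}\label{L:chain}
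There is a sequence of local replacements $X=Z_0,Z_1,\dots,Z_k=X^-$ that respects the identifications of the fundamental groups with $G$.
\end{lemma}

\begin{proof}
Each of the following moves is a sequence of local replacements.
\begin{enumerate}
\item[(i)] \emph{Contracting an edge with distinct endpoints.} Replace a regular neighborhood of the edge by the cone on its frontier.
\item[(ii)] \emph{Collapsing a $2$--cell through a free edge.} After triangulating, each elementary collapse replaces a simplex by a contractible union of its faces.
\item[(iii)] \emph{Homotoping the attaching map of a $2$--cell in the rest of the complex.} After triangulating, the homotopy breaks into steps that each move one arc of the boundary circle within one simplex $\sigma$. Take $M$ and $M'$ to be the union of $\sigma$ with a half-disk of the $2$--cell along that arc.
\end{enumerate}
Moves (ii) and (iii) realize the Tietze moves that add or eliminate a generator.

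In $X$, contract a maximal tree of $\Gamma$, and use the rectangles above its edges to eliminate all vertical edges but one. The result is the presentation complex with generators $x_1,\dots,x_N,t$, where $(x_i)$ is a basis of $F$, and relations $t^{-1}x_it=\Phi(x_i)$. Do the same in $X^-$, and then change generators to $x_1,\dots,x_N,t$ by Tietze moves. Up to conjugation and inversion of relators, the relations become $t^{-1}z_it=\Phi(z_i)$ for some basis $(z_i)$ of $F$. Nielsen transformations carry $(z_i)$ to $(x_i)$. Each is realized by (iii), since in the presence of the relator for $z_j$, the relator for $z_i$ is homotopic to the one for $z_iz_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:B}}

Let $r_j\colon Z_j\to Z_{j-1}$ be the maps given by Lemma~\ref{L:chain}. Form $Y$ from the cylinders $Z_j\times[0,1]$, $0\le j\le k$, by identifying $(z,0)$ with $(r_j(z),1)$ for $z\in Z_j$ and $j\ge1$. Regard $X$ as $Z_0\times\{0\}$. The semiflow decreases the second coordinate at unit speed until $X$ is reached, and then follows $\psi$. The complex $Y$ is $3$--dimensional and deformation retracts to $X$.

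Let $u\in\cC$ be primitive integral. We work in the infinite cyclic covers for $u$. Let $\theta_{-1}$ be the height function on $X$ defining $\Theta_u$, normalized so that $\Theta_u$ is its zero set, and put $r_0=\mathrm{id}$. Choose height functions $\theta_j$ on $Z_j$ as follows, and write $A_j=\{\theta_j\le0\}$.

For $0\le j<k$, let $M\subset Z_j$ be the contractible set that is replaced to obtain $Z_{j+1}$. Take $\theta_j$ piecewise linear and constant on each lift of $M$. Then $A_j$ contains or misses each lift of $M$, so
\[ r_{j+1}\colon r_{j+1}^{-1}(A_j)\to A_j \]
is a homotopy equivalence. For $j=k$, take the height function on $X^-$ described at the start of this section, so that $A_k$ is a deformation retract of $X^-_u$. Subtracting constants preserves these properties. So we may arrange, in order of increasing $j$, that $\theta_j<\theta_{j-1}\circ r_j$.

Define $\theta$ on the $j$th cylinder by
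\[ \theta(z,\sigma)=(1-\sigma)\,\theta_{j-1}(r_j(z))+\sigma\,\theta_j(z). \]
This is a height function on $Y_u$ that is strictly increasing along the flow. Let $\Theta'_u=\{\theta=0\}$. Let $S_j$ be the set $\{\theta\le0\}$ in the $j$th cylinder, taken before gluing, and let $Q_j$ be the image of $S_0\sqcup\dots\sqcup S_j$ in $Y_u$. All the functions are piecewise polynomial, so the pairs considered below are triangulable.

We claim that $A_j\times\{1\}\to Q_j$ is a homotopy equivalence. Increasing $\sigma$ deformation retracts $S_j$ onto $A_j\times\{1\}$, which settles the case $j=0$. For $j\ge1$, the space $Q_j$ is obtained by attaching $S_j$ to $Q_{j-1}$ along the map
\[ r_j^{-1}(A_{j-1})\times\{0\}\longrightarrow A_{j-1}\times\{1\}\subset Q_{j-1}. \]
By induction this map is a homotopy equivalence. Hence so is $S_j\to Q_j$, and the claim follows.

By the choice of $\theta_k$, the inclusion of $A_k\times\{1\}$ in $Y_u$ is also a homotopy equivalence. Hence so is the inclusion of $Q_k=\{\theta\le0\}$, and so is that of its deformation retract $\Theta'_u$. Thus $\Theta'_u$ is a $K(\ker(u),1)$. The group $\ker(u)$ is free of finite rank by Theorem~\ref{T:A}(2), which proves (1).

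Under this homotopy equivalence the first return map corresponds to a generator of the deck group, and it represents $\varphi_u$. Some iterate of it sends $\Theta'_u$ into $\Theta_u$, where it agrees with $f_u$. So its entropy is $h(f_u)=\HH(u)$. \qed

\section{Obstructions in dimension two}\label{S:obstruction}

Let $X$ now be any finite $2$--complex whose $2$--cells are attached along edge paths. The \emph{degree} of a $1$--cell is the number of times these paths cross it. Let $\cE$ be the union of the closed $1$--cells of degree at least three. A \emph{track} is a cooriented graph in $X$ that avoids the $0$--cells, meets the $1$--skeleton in finitely many points, and meets each $2$--cell in disjoint properly embedded arcs. Signed intersection numbers define its dual class.

The valence of a track at a point of a $1$--cell is the degree of that cell. So if no $1$--cell has degree one, every track $\Theta$ satisfies
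\begin{equation}\label{E:count}
\#(\Theta\cap\cE)\le\max\{0,\,2b_1(\Theta)-2\}.
\end{equation}

\subsection{A Dehn twist}

\begin{proof}[Proof of Theorem~\ref{T:C}(1)]
Here
\[ G=\langle a,b,c,t\mid [t,a],\ [t,b],\ t^{-1}ct=c[a,b]\rangle. \]
Let $v$ be the class that sends $a$ to $1$ and $b,c,t$ to $0$, and put $u_q=u_0+qv$ for $q\in\Z$. The assignment $a\mapsto at$ defines an automorphism of $G$, and its $q$th power carries $u_0$ to $u_q$. So $\ker(u_q)$ is free of rank three. For the obvious maps of the rose representing $\varphi^{\pm1}$, every cycle is homologous to a positive multiple of $t^{\pm1}$. By Proposition~\ref{P:sections}, the half-space $u(t)>0$ lies in $\cC$. In particular $u_q\in\cC$.

Suppose that every $u_q$ is realized in $X$. Collapse $2$--cells through $1$--cells of degree one until none remain. The tracks restrict to tracks with $b_1\le3$ dual to the same classes. By \eqref{E:count}, $|u_q(\gamma)|\le4$ for every embedded circuit $\gamma\subset\cE$ and every $q$. Hence $v(\gamma)=0$.

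So $v$ is represented by an integral cellular cocycle that vanishes on $\cE$, and is therefore dual to a track disjoint from $\cE$. The components of this track are circles and points. Thus $G$ acts on the dual tree with cyclic (possibly trivial) edge stabilizers, and $v$ kills every elliptic element. In particular $a$ is hyperbolic.

If $t$ were hyperbolic, $\langle a,b\rangle$ would act on its axis by translations. The commutator subgroup of $\langle a,b\rangle$, which is not cyclic, would then fix an edge. So $t$ is elliptic. Then so is $[a,b]t^{-1}=c^{-1}t^{-1}c$. Since this element commutes with $t$, the commutator $[a,b]$ is elliptic too.

Now $\langle a,b\rangle$ acts on the fixed subtree of $t$ with no global fixed point. Its edge stabilizers there are trivial, because a cyclic subgroup containing $t$ meets $F$ trivially. So the elliptic element $[a,b]$ lies in a proper free factor of $\langle a,b\rangle$. This is impossible, since $[a,b]$ is not a power of a primitive element.
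\end{proof}

\subsection{Realized classes bound displacement}

Let $\mathcal K$ be the $1$--skeleton of the spine of Outer space \cite{CV}. Its vertices are the marked graphs with all valences at least three, and its edges are the forest collapses. It is locally finite, and $\Out(F)$ acts cocompactly with finite stabilizers. So, for each $d$, only finitely many conjugacy classes move some vertex a distance at most $d$.

Let $X$ be a folded mapping torus for some splitting of $G$, with the trapezoid cell structure of \cite[\S4]{DKL1}. Its $1$--cells are oriented, and $\cA_X$ is by definition the set of classes represented by cocycles positive on every $1$--cell. We use three features of $X$.
\begin{itemize}
\item Every $1$--cell has degree at least two.
\item Every $2$--cell is bounded by two positively oriented paths with common endpoints.
\item The ascending and descending links of the $0$--cells, in the sense of Bestvina and Brady \cite{BB}, are trees.
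\end{itemize}
The first two are established in \cite[\S4]{DKL1}. For the third, consider the graphs of the folding line, which all include as homotopy equivalences into the infinite cyclic cover. The graph through a $0$--cell is obtained from a slightly higher or lower one by collapsing the relevant links to points. These collapses are homotopy equivalences, so the links are trees.

\begin{proposition}\label{P:disp}
Suppose that $u_0\in\cA_X$, and that $u_1,\dots,u_N$ are classes realized in $X$ whose restrictions to $F$ span $H^1(F;\R)$. Put $L=\sum_i(2\,\rk\ker(u_i)-2)$. Then $\varphi$ moves some vertex of $\mathcal K$ a distance at most $4L+2$.
\end{proposition}

\begin{proof}
A positive cocycle for $u_0$ gives a height function $\eta$ on $X_{u_0}$ that increases along $1$--cells and whose level sets in $2$--cells are arcs. Call the values of $\eta$ at $0$--cells \emph{critical}, and all other values \emph{regular}. As $s$ approaches a critical value from either side, the fiber $\Gamma_s=\eta^{-1}(s)$ changes by collapsing links, hence by collapsing a forest. So each $\Gamma_s$ is a marked graph for $F$, and it has no vertices of valence one.

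Its \emph{natural} vertices, those of valence at least three, are its points on the preimage of $\cE$. Forgetting the other vertices makes $\Gamma_s$ a vertex of $\mathcal K$. The fibers $\Gamma_s$ and $\Gamma_{s+1}$ differ by $\varphi^{\pm1}$. Crossing one critical value moves $\Gamma_s$ a distance at most $2$.

For an interval $J=[s,s']$ with regular endpoints, let $\cE_J$ be the part of the preimage of $\cE$ lying over $J$. Call $J$ \emph{quiet} if every circuit in $\cE_J$ is trivial in $H_1(F)$. We claim that in this case $d(\Gamma_s,\Gamma_{s'})\le2$.

Follow each natural edge of $\Gamma_s$ upward through the collapses and expansions. It sweeps out a strip with both sides in $\cE_J$, and it either survives to $\Gamma_{s'}$ or is collapsed on the way. In the second case it is homotopic rel endpoints to a path in $\cE_J$. An embedded circuit in $\Gamma_s$ is nontrivial in $H_1(F)$. So the edges that do not survive form a forest. At each level, collapse everything except the surviving edges. The resulting graph of groups decomposition of $F$ is the same at all levels, and at level $s$ its vertex groups are trivial. Hence $\Gamma_s$ and $\Gamma_{s'}$ collapse to a common marked graph, which proves the claim.

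Fix a regular value $s$, and choose a regular value between each pair of consecutive critical values in $[s,s+1]$. Working upward, cut $[s,s+1]$ at some of these values into intervals that are minimal subject to not being quiet, followed by one quiet (possibly degenerate) interval. Each interval of the first kind is a quiet interval followed by the crossing of one critical value. So it moves the fiber a distance at most $4$.

Over the interior of each such interval, $\cE_J$ contains a circuit on which some $u_i$ is nonzero. This circuit meets the track realizing $u_i$. The circuits for different intervals are disjoint in $X$, so by \eqref{E:count} there are at most $L$ of them. Hence $d(\Gamma_s,\Gamma_{s+1})\le4L+2$.
\end{proof}

\subsection{Automorphisms with large cones}

Fix $N\ge3$ and a basis $x_1,\dots,x_N$ of $F$. Let $\mathrm{IA}_N\le\Out(F)$ be the subgroup acting trivially on $H_1(F)$. For an automorphism $\Phi$ acting trivially on $H_1(F)$, define its \emph{width} to be the largest absolute value of an exponent sum of a generator in a prefix of one of the reduced words $\Phi(x_i^{\pm1})$. Substituting one set of words into another shows that width is subadditive under composition.

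\begin{lemma}\label{L:width}
If $\Phi$ and $\Phi^{-1}$ have width at most $D$, then $\cC$ contains primitive integral classes $u_1,\dots,u_N$ with $u_i(x_j)=\delta_{ij}$ and $\rk\ker(u_i)\le N(2D+1)$.
\end{lemma}

\begin{proof}
For the map of the rose representing $\Phi$, every arc of $\cD$ has a label of the form $t\cdot(\text{prefix})$. So the convex cone $\{u(t)>D\sum_j|u(x_j)|\}$ lies in $\Sigma$, by Proposition~\ref{P:sections}. Using $\Phi^{-1}$ in the same way, so does its negative. Hence this cone lies in $\cC$. Define $u_i$ by $u_i(x_j)=\delta_{ij}$ and $u_i(t)=D+1$.

Let $Z$ be the infinite cyclic cover, for $u_i$, of the mapping torus of the rose map. The preimage $Z'\subset Z$ of the vertical loop is a union of lines, so $H_1(Z;\Q)$ injects into $H_1(Z,Z';\Q)$. The latter is the cokernel of an $N\times N$ matrix $I-A$ over $\Q[y^{\pm1}]$, and all exponents of $y$ in $A$ lie in $[1,2D+1]$. So $\det(I-A)$ is a polynomial with constant term $1$ and degree at most $N(2D+1)$. This degree bounds $\dim H_1(Z;\Q)=\rk\ker(u_i)$.
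\end{proof}

\begin{lemma}\label{L:family}
There are a constant $D$ and pairwise nonconjugate hyperbolic fully irreducible elements $\varphi_m\in\mathrm{IA}_N$, $m\ge1$, having representatives $\Phi_m$ such that $\Phi_m^{\pm1}$ have width at most $D$.
\end{lemma}

\begin{proof}
The group $\Out(F)$ acts nonelementarily on a hyperbolic graph, and the loxodromic elements are exactly the hyperbolic fully irreducible ones. This is due to Mann and Reynolds; see \cite[Corollary 4.13]{DT} and \cite[\S2.3]{TT}. By \cite[Theorem 6.1]{CP}, $\mathrm{IA}_N$ contains a loxodromic element. Being normal, it contains two independent ones. By ping-pong, its commutator subgroup contains a set $\mathcal B$ of three pairwise independent loxodromic elements.

We claim that there is $k$ such that, for every $g\in\Out(F)$, the element $\alpha^kg\beta^k$ is loxodromic for some $\alpha,\beta\in\mathcal B$. This is a standard argument modelled on \cite{AMS}. Let $\delta$ be the hyperbolicity constant, and take Gromov products at a base point $o$. There is $R$ such that $(\alpha^io\cdot\beta^jo)\le R$ for $\alpha,\beta\in\mathcal B$ whenever $\alpha\ne\beta$ or $ij<0$. For each $\beta$, at most one $\alpha$ has $(\alpha^{-k}o\cdot g\beta^ko)>R+\delta$. For each $\alpha$, at most one $\beta$ has $(\beta^ko\cdot g^{-1}\alpha^{-k}o)>R+\delta$. So one of the nine pairs satisfies neither inequality. For this pair, $\gamma=\alpha^kg\beta^k$ satisfies
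\[ (\gamma o\cdot\alpha^ko)\ge d(o,\alpha^ko)-R-\delta,\qquad(\gamma^{-1}o\cdot\beta^{-k}o)\ge d(o,\beta^ko)-R-\delta. \]
For $k$ large, independently of $g$, it follows that $(\gamma o\cdot\gamma^{-1}o)\le R+2\delta$ while $d(o,\gamma o)$ is as large as we like. So $\gamma$ is loxodromic (see \cite[Lemma 3.1]{TT}), proving the claim.

Let $T$ send $x_N$ to $x_N[x_1,x_2]$ and fix the other generators. Use the claim to choose a loxodromic element $\varphi_m=\alpha^kT^m\beta^k$ for each $m$. Every power of $T$ has width one. So the obvious representatives of the $\varphi_m^{\pm1}$ have uniformly bounded width.

Finally, write $H=H_1(F)$ and consider the $\Out(F)$--equivariant Johnson homomorphism
\[ \tau\colon\mathrm{IA}_N\to\mathrm{Hom}(H,\textstyle\bigwedge^2H)/H. \]
The element $\tau(T)$ is represented by the map sending $x_N$ to $x_1\wedge x_2$ and the other generators to $0$. No nonzero multiple of it has the form $x\mapsto x\wedge h$, so $\tau(T)$ has infinite order. Since $\tau$ kills $\mathcal B$, we have $\tau(\varphi_m)=m\,\tau(T)$. These elements have different divisibilities modulo torsion, so the $\varphi_m$ are pairwise nonconjugate.
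\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:C}(2)]
Take the $\varphi_m$ from Lemma~\ref{L:family}, and the classes $u_1,\dots,u_N\in\cC$ from Lemma~\ref{L:width}. Suppose some folded mapping torus $X$ for $G_{\varphi_m}$ has $u_0\in\cA_X$ and realizes all the $u_i$. By Proposition~\ref{P:disp}, $\varphi_m$ then moves a vertex of $\mathcal K$ a distance at most $8N^2(2D+1)+2$. Only finitely many conjugacy classes do this, so it happens for only finitely many $m$. All the remaining $\varphi_m$ have the required property.
\end{proof}

\end{document}
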